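# Gauge Groups and Matter for Orbifold-GUTs in General Five-Dimensional Supergravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the gauge groups and charged matter of five-dimensional $\mathcal N=2$ Yang-Mills-Einstein supergravity theories (YMESGTs) without assuming homogeneous scalar manifolds. A gauge algebra has at most one non-compact simple Levi factor, and that factor is $\mathfrak{su}(N,1)$. For every product of a semisimple and a compact gauge group, we give necessary and sufficient conditions on the tensor and hypermultiplet representations in a supersymmetric Minkowski ground state of maximal symmetry.

In the unified $SU(5,1)$ theory, homogeneous quaternionic manifolds never supply a $\mathbf{10}$ of $SU(5)$, while an explicit quotient supplies any matter one chooses. The tensors can be any sum of $\mathbf 6\oplus\bar{\mathbf 6}$, $\mathbf{15}\oplus\overline{\mathbf{15}}$ and $\mathbf{20}$, and nothing else. We also prove that the known list of unified Maxwell-Einstein theories is complete.

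**Keywords:** GUT, supergravity, non-compact gauging, quaternionic geometry

## 1. Introduction

Orbifold-GUTs place a unified gauge group, the Higgs fields and possibly some generations in a five-dimensional bulk [2]. Once gravity is included, this bulk theory must be an $\mathcal N=2$ supergravity. One would like to know in advance which field contents are available.

McReynolds [1] tabulated the low-dimensional hypermultiplet representations of $SU(5)$, $SO(10)$ and $E_6$ on homogeneous quaternionic manifolds. He concluded that one bulk generation calls for the field content of $SO(10)$, and that generations with Higgs fields call for that of $E_6$. He also proposed tensor multiplets and non-compact gaugings as alternatives, using known examples.

Two general results are available. Ellis, Günaydin and Zagermann [3] classified the vector-tensor sectors with *compact* gauge group. Günaydin and Zagermann [4] showed that if *all* vector fields form the adjoint of a simple gauge group, that group is $SU(N,1)$. They also found infinite families of unified Maxwell-Einstein supergravity theories (MESGTs), leaving the completeness of that list open. To our knowledge, general non-compact gaugings and their matter have not been classified.

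The following theorem gives this classification. The notation is explained in section 2.

**Main theorem.**

1. *A Levi factor of any gauge algebra has at most one non-compact simple ideal. This ideal is $\mathfrak{su}(N,1)$ with $N\ge1$, and for $N\ge 2$ it is a direct summand of the gauge algebra.*
2. *Let the gauge group be $K=K_c$ or $K=SU(N,1)\times K_c$, with $K_c$ compact and with spectator vectors allowed. A real representation $\mathcal T$ of $K$ can be carried by the tensor multiplets if and only if:*
   - *(a) every non-trivial $\mathfrak{su}(N,1)$-constituent of $\mathcal T\otimes\mathbb C$ is one of the $\Lambda^p\mathbb C^{N,1}$, $1\le p\le N$;*
   - *(b) no non-zero vector is annihilated by both $\mathfrak{su}(N,1)$ and the centre of $\mathfrak k_c$.*
3. *For each such $\mathcal T$, a quaternionic representation $\mathcal R$ of $\mathfrak u(N)\oplus\mathfrak k_c$ is the hypermultiplet content of a ground state if and only if either $\mathfrak u(N)$ acts trivially, or $\mathcal R$ contains two $K_c$-neutral hypermultiplets in the $\mathbf N_{N+1}$.*

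*For $K=K_c$, read $\mathfrak{su}(N,1)$ and $\mathfrak u(N)$ as zero.*

The compact cases are essentially known [3,12] and are included for completeness. All statements concern classical two-derivative actions. As in [3,4], the kinetic terms must be positive, but the scalar manifolds need not be complete.

We borrow two methods. Positivity of the vector kinetic terms has the form of the Hodge index theorem. Dinh and Sibony [8] and Cantat and Zeghib [9] used that theorem to restrict the ranks and weights of groups acting on Kähler threefolds, and our treatment of higher rank parallels theirs. The hypermultiplet construction uses the quotient of Galicki and Lawson [10]. The representations in 2(a) also appear in Satake's list of symplectic embeddings of Hermitian domains [11].

Section 2 sets up the framework, and section 3 treats hypermultiplets. Section 4 classifies the non-compact semisimple symmetries of MESGTs. Section 5 applies this to gaugings and tensors. Sections 6 and 7 contain conclusions and open questions.

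## 2. 5D YMESGTs

### 2.1 MESGTs and their gaugings

A MESGT is specified by a symmetric trilinear form $C$ on $V=\mathbb R^{n+1}$ [5]. Write $\mathcal V(h)=C(h,h,h)$ and $B_h=C(h,\cdot,\cdot)$. On the hypersurface $\mathcal V=1$, the kinetic matrix is $3B_h(h,\cdot)^2-2B_h$. It is positive exactly when $B_h$ has signature $(+,-,\dots,-)$.

We call $h$ **physical** if $\mathcal V(h)>0$ and $B_h$ has this signature. Every theory has a physical point. There $B_h$ is non-degenerate, and

$$B_h\ \text{is not positive semidefinite on any two-dimensional subspace.}\tag{2.1}$$

We use the general gauging of [7], eqs. (2.3)–(2.5), which includes those of [5,6]. Let $\mathfrak k$ be the Lie algebra with one generator for each vector field. Spectators count as central generators that act trivially. The conditions are:

- $\mathfrak k$ acts linearly on $V$ and preserves $C$.
- The tensor multiplets form a submodule $\mathcal T$, the kernel of an equivariant surjection $\pi:V\to\mathfrak k$.
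- $\mathcal T$ has an invariant symplectic form $\Omega$, and $C(w,v,v)=2\Omega(w,\pi(v)\cdot v)$ for $w\in\mathcal T$, $v\in V$.

In particular,

$$B_h(w,w')=\Omega(w,\pi(h)\cdot w'),\qquad w,w'\in\mathcal T.\tag{2.2}$$

The hyperscalars parametrize a connected quaternionic Kähler manifold $\mathcal M_Q$ of negative scalar curvature, with local complex structures $J^r$ and two-forms $\omega^r$. The algebra $\mathfrak k$ acts by quaternionic Killing vectors $k_X$ with moment maps $P_X$. We need two standard facts [7]:

- $P_X$ is a non-zero constant times the $\mathfrak{sp}(1)_R$ component of $\nabla k_X$.
- $\omega(k_X,k_Y)$ is a linear combination of $P_{[X,Y]}$ and $P_X\times P_Y$.

### 2.2 Notation and ground states

Gauge groups are connected and are specified up to covering. Let $\eta=\mathrm{diag}(1,\dots,1,-1)$, and write

$$\mathfrak{su}(N,1)=\mathfrak u(N)\oplus\mathfrak p,\qquad Z=i\,\mathrm{diag}(1,\dots,1,-N).$$

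Subscripts on representations are $Z$-charges, so $\mathfrak p\cong\mathbf N_{N+1}$. A hypermultiplet "in the $\mathbf r$" has hyperini in $\mathbf r\oplus\bar{\mathbf r}$. Quaternionic representations are understood to be unitary.

For $K$ as in the theorem, let $K_0$ be the subgroup with algebra $\mathfrak k_0=\mathfrak u(N)\oplus\mathfrak k_c$. A **ground state** means a fully supersymmetric Minkowski vacuum $(h,q)$ invariant under $K_0$.

The fermion variations vanish exactly when all $P_X(q)=0$ and $\pi(h)$ fixes $h$ and $q$. For a $K_0$-invariant pair, $\pi(h)$ lies in $\mathfrak k_0$ up to spectators. The only remaining condition is then $P(q)=0$. Under this condition $\mathfrak k_0$ commutes with the $J^r$ on $\mathcal R=T_q\mathcal M_Q$.

We also need a grading. For a non-compact simple algebra $\mathfrak s$, let $H$ be the element on which every simple restricted root equals 1. For $\mathfrak{su}(N,1)$ with $N\ge2$, it is a boost with eigenvalues $1,0,\dots,0,-1$. A **weight** is an eigenvalue of $H$, and $V_\mu$ is its eigenspace. The **height** of a module is its largest weight. Appendix A lists the irreducible modules of height at most 1.

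## 3. YMESGTs coupled to hypermultiplets

In this section we prove part 3 of the theorem. A $K_0$-invariant physical point $h$ will be supplied for every allowed $\mathcal T$ in section 5.2.

### 3.1 Theories based on arbitrary quaternionic manifolds

If $\mathfrak s=\mathfrak{su}(N,1)$ is absent or acts trivially, every $\mathcal R$ for $K_c$ occurs. One lets $K_c\to Sp(n_H)$ act on $Sp(n_H,1)/Sp(n_H)\times Sp(1)$, whose origin is fixed and has $P=0$. This is the standard minimal coupling [12].

**Necessity.** Suppose $\mathfrak s$ acts non-trivially. The stabilizer of $q$ in $\mathfrak s$ contains the maximal subalgebra $\mathfrak u(N)$. It cannot be all of $\mathfrak s$: the isotropy action would then be orthogonal, hence trivial, and the Killing vectors would vanish identically. So $\mathfrak p$ embeds in $T_q\mathcal M_Q$.

Since $P(q)=0$, we have $\omega^r(\mathfrak p,\mathfrak p)=0$. The spaces $\mathfrak p,J^1\mathfrak p,J^2\mathfrak p,J^3\mathfrak p$ are therefore mutually orthogonal, and

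$$\mathcal R=(\mathfrak p\otimes_{\mathbb R}\mathbb H)\oplus\mathcal R'=2(\mathbf N_{N+1})\oplus\mathcal R'.\tag{3.1}$$

**Sufficiency.** Let $\mathcal R'$ be any quaternionic representation of $\mathfrak k_0$. Consider

$$\mathbb Y=\big[(\mathrm{Mat}_{N+1}(\mathbb C)\oplus\mathbb C)\otimes_{\mathbb C}\mathbb H\big]\oplus\mathcal R'.$$

We write formulas for $y=(M,z,r)$ with $M$ and $z$ complex, and extend them quaternionically. Give $\mathbb Y$ the Hermitian form

$$\langle y,y\rangle=-\mathrm{tr}(\eta M^\dagger\eta M)-|z|^2+|r|^2 .$$

The negative quaternionic lines form a quaternionic Kähler manifold $\mathcal P$ of indefinite signature. It has the same reduced scalar curvature as quaternionic hyperbolic space. The moment map of a generator $A$ is proportional to $\langle y,Ay\rangle/\langle y,y\rangle$.

Let $\mathfrak l=\mathfrak u(N)\oplus\mathfrak u(1)$ be the block-diagonal anti-Hermitian matrices, and let $\xi_0$ be the traceless part of $\xi\in\mathfrak l$. For $X\in\mathfrak s$ and $x\in\mathfrak k_c$, define

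$$(X+x)\cdot y=(XM,\ 0,\ x\cdot r),\qquad \xi\cdot y=(-M\xi,\ (\mathrm{tr}\,\xi)z,\ \xi_0\cdot r).\tag{3.2}$$

These two actions commute and preserve the form. We take the quaternionic quotient by $\mathfrak l$ near $y_0=(\mathbb 1,1,0)$.

The quotient theorem [10] applies when a group acts freely and properly, with non-degenerate orbits, on the zero set of its moment map. The orbit space is then quaternionic Kähler with the same reduced scalar curvature. Its tangent space is the orthogonal complement of the quaternionic span of the orbit directions. Commuting symmetries descend together with their moment maps. The ambient signature plays no further role: the $\mathfrak{sp}(1)$ connection $\langle y,dy\rangle$ is basic on the zero set, so it descends with its structure equations.

There are three things to check.

**(i)** We have
$$\langle y_0,\xi\cdot y_0\rangle=\mathrm{tr}\,\xi-\mathrm{tr}\,\xi=0,\qquad \langle y_0,(X+x)\cdot y_0\rangle=-\mathrm{tr}X=0.$$
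So $[y_0]$ lies in the zero set $\mathcal Z$ for $\mathfrak l$, and all moment maps of $K$ vanish there too.

**(ii)** The form is negative definite on the block-diagonal $M$ and on $z$, which together have quaternionic dimension $N^2+2$. The vectors $\xi\cdot y_0=(-\xi,\mathrm{tr}\,\xi,0)$ span a quaternionic subspace of dimension $N^2+1=\dim\mathfrak l$, orthogonal to $y_0$. With $y_0$ they exhaust this negative subspace.

Hence $\mathcal Z$ is smooth near $[y_0]$, and the $\mathfrak l$-orbits are non-degenerate. The tangent space of the quotient consists of the off-diagonal $M$ and of $\mathcal R'$. It is positive definite.

**(iii)** The stabilizer algebra of $[y_0]$ consists of the pairs $(X+x,\xi)$ with $\xi=X\in\mathfrak u(N)$. It acts on this tangent space by $M\mapsto[X,M]$ and $r\mapsto(X+x)\cdot r$. This is the representation (3.1).

It remains to make the action free and proper. Take the simply connected group $L$ of $\mathfrak l$ and the universal cover of $K$. The connected stabilizer $\Delta\subset K\times L$ is the graph of a homomorphism $K_0\to L$, and it acts on $\mathbb Y$ through a relatively compact group.

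Choose a small $\Delta$-invariant ball $S\subset\mathcal Z$ transverse to the orbit of $[y_0]$. The map $(K\times L)\times_\Delta S\to\mathcal Z$ is a local diffeomorphism, and $L$ acts freely and properly on its domain. The quotient

$$\mathcal M_Q=K\times_{K_0}S$$

is the required Riemannian $K$-manifold. ∎

### 3.2 Theories based on homogeneous quaternionic manifolds

In the class studied in [1], the options are much narrower.

**Proposition 1.** *Let $N\ge5$, and let $\mathfrak{su}(N,1)$ act non-trivially on a homogeneous $\mathcal M_Q$. The possible ground states are exactly those of table 1.*

| $\mathcal M_Q$ | Range | Hypermultiplets under $\mathfrak u(N)$ |
|---|---|---|
| $SU(n,2)/S(U(n)\times U(2))$ | $n\ge2N$ | $2(\mathbf N_{N+1})\oplus(n-2N)\mathbf 1_N$ |
| $SO_0(n,4)/SO(n)\times SO(4)$ | $n\ge4N$ | $2(\mathbf N_{N+1})\oplus2(\mathbf N_{1-N})\oplus(n-4N)\mathbf 1_N$ |

*Table 1: Hypermultiplets of $SU(N,1)$ gaugings on homogeneous manifolds.*

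*Proof.* Every homogeneous $\mathcal M_Q$ is an Alekseevsky space [13]. The symmetric ones have isometry group $Sp(n,1)$, $SU(n,2)$, $SO(n,4)$ or an exceptional group.

For the non-symmetric ones, the isometry algebra has a quotient $\mathfrak{so}(m,3)$ whose kernel has compact Levi factor. The isotropy algebra maps onto $\mathfrak{so}(m)\oplus\mathfrak{so}(3)$, and the last factor is $\mathfrak{sp}(1)_R$ [14].

**Classical and non-symmetric spaces.** In each case $\mathfrak s$ acts non-trivially on a real space $E$ with an invariant form having at most four negative directions. The point $q$ determines a $\mathfrak u(N)$-invariant maximal negative subspace $E^-$.

The positive weights span a null subspace, of real dimension at most four. The subalgebra $\mathfrak{su}(N-1)$ commuting with $H$ must therefore act trivially on it. An irreducible summand of height $a\ge2$ would contain the non-zero space $\mathfrak s_{-1}E_a$ of positive weight. That space has no $\mathfrak{su}(N-1)$ singlets, because $\mathfrak s_{-1}\cong\mathbb C^{N-1}$.

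So every non-trivial summand has height 1 and is of type $\Lambda^p\mathbb C^{N,1}$. Its top weight space $\Lambda^{p-1}\mathbb C^{N-1}$ is a singlet only for $p=1,N$. Thus $E$ consists of singlets and $k=1$ or $2$ copies of $\mathbb C^{N,1}$.

Since $2N>4$, the form on these copies can be normalized to $+\mathrm{Re}\,\eta$. Their $k$ negative planes make up a full isotypic component of $\mathfrak u(N)$, so they lie in $E^-$. Thus $Z$ rotates exactly $k$ planes of $E^-$, each with charge $N$.

The condition $P_Z(q)=0$ now gives the following.

- For $Sp(n,1)$ and the non-symmetric spaces, the whole algebra acting on $E^-$ is $\mathfrak{sp}(1)_R$. These cases are excluded.
- For $SU(n,2)$, $Z$ must be a scalar on $E^-=\mathbb C^2$. Up to conjugation, $E$ is $2\,\mathbb C^{N,1}$ plus singlets.
- For $SO(n,4)$, $Z$ must lie in the ideal of $\mathfrak{so}(4)$ complementary to $\mathfrak{sp}(1)_R$. This requires $k=2$, and it holds for one orientation of $E^-$.

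In the last two cases $P(q)$ vanishes on $\mathfrak u(N)$. It also vanishes on $\mathfrak p$, because $P(q)$ is equivariant and $\mathfrak p$ has no $\mathfrak u(N)$ singlet. Decomposing $\mathrm{Hom}(E^-,(E^-)^\perp)$ gives table 1.

**Exceptional spaces.** Only $E_6$, $E_7$ and $E_8$ have large enough rank. In these algebras, every subalgebra $A_N$ with $N\ge5$ is regular [15].

Take the standard $\mathfrak{su}(1,1)\subset\mathfrak s$, with compact generator $t=i\,\mathrm{diag}(1,0,\dots,0,-1)$. Place $t$ in a maximal torus of the isotropy algebra, which has full rank. Regularity gives $t=i\beta^\vee$ for a root $\beta$. The $\pm2i$ eigenspaces of $\mathrm{ad}\,t$ are the root spaces of $\pm\beta$, so $\beta$ is a non-compact root.

The tangent space consists of $\mathfrak{sp}(1)_R$ doublets, so every non-compact root has a component along $\mathfrak{sp}(1)_R$. Hence $P_t(q)\ne0$, a contradiction. ∎

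### 3.3 Summary and discussion: hypermultiplets

For compact groups, the $SO(10)$ and $E_6$ completions in [1] reflect the embeddings tabulated there and are not forced by supergravity. For example, $\mathbf 5\oplus\mathbf{10}$ occurs without singlets on the quaternionic hyperbolic space with $n_H=15$.

For $SU(5,1)$, supergravity does force extra fields. If the hyperscalars are charged at all, there must be two hypermultiplets in the $\mathbf 5_6$.

The hyperino mass matrix is proportional to the action of $\pi(h)$, which for $K=SU(5,1)$ acts as a multiple of $Z$. Thus all entries of table 1 are massive. By contrast, section 3.1 allows

$$\mathcal R'=3(\mathbf 5_0\oplus\mathbf{10}_0)\oplus2(\mathbf 5_0).$$

This gives three massless generations and a massless Higgs pair. For these charges the gauge group is a cover of $SU(5,1)$.

## 4. Non-compact symmetries and unified MESGTs

Let $J^{\mathbb A}_3$ be the Hermitian $3\times3$ matrices over $\mathbb A=\mathbb R,\mathbb C,\mathbb H,\mathbb O$. For associative $\mathbb A$ they transform as $X\mapsto gXg^\dagger$. Let $J^{\mathbb A}_{0(1,N)}$ be the traceless $\eta$-Hermitian matrices. A "$p$-form" below means a real irreducible summand of the indicated exterior power, with $1\le p\le N$.

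**Proposition 2.** *A semisimple algebra of linear symmetries of a MESGT has at most one non-compact simple ideal. A non-trivial module $V$ of a non-compact simple algebra $\mathfrak s$ has an invariant cubic with a physical point if and only if, up to automorphisms of $\mathfrak s$, it is $V=U\oplus W$ as in table 2.*

| Row | $\mathfrak s$ | $U$ | Summands of $W$ |
|---|---|---|---|
| 1 | $\mathfrak{so}(N,1)$ | $\mathbb R^{N,1}$ | singlets (at least one), spinors |
| 2 | $\mathfrak{so}(N,1)$ | $J^{\mathbb R}_{0(1,N)}$ | singlets, $p$-forms of $\mathbb R^{N,1}$; also spinors if $W$ contains a vector |
| 3 | $\mathfrak{su}(N,1)$ | $J^{\mathbb C}_{0(1,N)}\cong\mathfrak s$ | singlets, $p$-forms of $\mathbb C^{N,1}$ |
| 4 | $\mathfrak{sp}(N,1)$ | $J^{\mathbb H}_{0(1,N)}$ | singlets, $\mathbb H^{N,1}$ |
| 5 | $\mathfrak f_{4(-20)}$ | $J^{\mathbb O}_{0(1,2)}$ | singlets |
| 6 | $\mathfrak{sl}(3,\mathbb A)$, $\mathbb A\ne\mathbb O$ | $J_3^{\mathbb A}$ | singlets, $(\mathbb A^3)^*$ |
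| 7 | $\mathfrak e_{6(-26)}$ | $J_3^{\mathbb O}$ | singlets |

*Table 2: Non-compact simple symmetries. Here $N\ge2$, and multiplicities in $W$ are otherwise arbitrary.*

Sections 4.1–4.3 contain the proof.

### 4.1 A gap in the spectrum

**Lemma.** *Let $A\neq0$ preserve $C$ and be diagonalizable over $\mathbb R$, with eigenspaces $V_\mu$ and extreme eigenvalues $a$ and $-b$. Let $h$ be physical.*

- *(a) We have $a,b>0$, and the sum of the $V_\mu$ with $\mu>b/2$ has dimension at most one.*
- *(b) If $a=b$, then $V_{\pm a}=\mathbb Rv_\pm$ are lines, and $B_h$ is negative definite on $V_\mu$ for $0<\mu\le a/2$. In particular, $C(v_-,y,y)\ne0$ for every non-zero $y\in V_{a/2}$.*

*Proof.* Invariance gives $C(V_\lambda,V_\mu,V_\nu)=0$ unless $\lambda+\mu+\nu=0$. Since $B_h$ is non-degenerate, $a\le2b$ and $b\le2a$, so both are positive.

If $\mu,\nu>b/2$, then $-\mu-\nu$ is not an eigenvalue, so $B_h(V_\mu,V_\nu)=0$. Part (a) follows from (2.1).

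For (b), apply (a) to $\pm A$ to see that $V_{\pm a}$ are lines. The vector $v_+$ is null, and it is orthogonal to $V_\mu$ for $\mu>0$. If a non-zero $y\in V_\mu$ had $B_h(y,y)\ge0$, the span of $y$ and $v_+$ would violate (2.1). Finally, on $V_\mu$ we have $B_h=C(h_{-2\mu},\cdot,\cdot)$, where $h_{-2\mu}$ is the component of $h$ in $V_{-2\mu}$. ∎

### 4.2 The allowed representations

Suppose the semisimple symmetry algebra has two orthogonal restricted roots. The product of their reflections acts as $-1$ on the plane spanned by their coroots. Every non-zero $A$ in this plane then has $a=b$, so its top eigenvalue is simple.

But the joint eigenvalues on this plane have a polygon as their convex hull. Choosing $A$ normal to an edge gives a multiple top eigenvalue, a contradiction.

The only root systems without an orthogonal pair are $A_1$, $BC_1$ and $A_2$. So there is at most one non-compact simple ideal $\mathfrak s$. By the classification of real forms [17], it is one of the algebras in table 2.

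For these algebras $H$ is conjugate to $-H$, so part (b) of the lemma applies to $H$. Let $U$ be the irreducible summand containing $v_+$, and let $W$ be a complement. Since $\mathfrak s_{-1}$ generates the negative part of $\mathfrak s$, we have $\mathfrak s_{-1}v_+\ne0$. Thus $a-1$ is a weight, and the lemma gives

$$a\le2,\qquad \mathrm{height}(W)\le a/2 .\tag{4.1}$$

In particular, $U$ occurs only once in $V$.

The top weight space of $U$ is a real line. Hence $U\otimes\mathbb C$ is irreducible, and the compact part of the centralizer of $H$ annihilates $v_+$. So $U$ is determined by its highest restricted weight. We now use appendix A.

**$\mathfrak{su}(N,1)$, $\mathfrak{sp}(N,1)$ and $\mathfrak f_{4(-20)}$.** Heights are integers, and no real module of height 1 has a one-dimensional top weight space. So $a=2$, and $U$ is the traceless Hermitian matrices. Then (4.1) gives rows 3–5.

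**$\mathfrak{so}(N,1)$.** For $N\ge3$ the highest weight of $U$ is $(a,0,\dots,0)$, so $a$ is 1 or 2.

For $N=2$ we must also exclude $a=\frac12,\frac32$. In these cases the only vectors of integer weight are singlets. So $v_+$ can couple only to $v_-$ and a singlet. That would give a non-zero invariant symmetric form on $U$, which is impossible for half-integer spin.

If $a=1$, then $W$ consists of singlets and spinors. By (2.1), $B_h|_U\neq0$. Since $\mathrm{Sym}^2U=\mathbf 1\oplus J^{\mathbb R}_{0(1,N)}$, a singlet must be present. This is row 1.

If $a=2$, then $W$ consists of singlets, spinors and $p$-forms. Suppose spinors occur. By the lemma, $C(h_{-1},\cdot,\cdot)$ is definite on $V_{1/2}$. Averaging over $Spin(N-1)$ gives an invariant vector of weight $-1$ with the same property.

A product of two spinors has height 1 and cannot couple to $U$. So this vector has a non-zero component in a $p$-form. The weight $-1$ space of a $p$-form lies in $\Lambda^{p-1}\mathbb R^{N-1}$, which has an invariant only for $p=1,N$. Both values give the vector representation. This is row 2.

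**Restricted root system $A_2$.** Let $U$ have restricted Dynkin labels $(m_1,m_2)$, so that $a=m_1+m_2$. Put $A=\frac13\mathrm{diag}(2,-1,-1)$. Up to an automorphism there are three cases.

- For $(1,0)$, $U$ is three-dimensional, so $\mathfrak s=\mathfrak{sl}(3,\mathbb R)$, and $W$ consists of singlets. No invariant polynomial involves $U$, so $B_h$ would be degenerate.
- For $(1,1)$, the extreme eigenvalues of $A$ on $V$ are $\pm1$. The value 1 is attained on two distinct restricted weights, contradicting the lemma.
- For $(2,0)$, $U=J_3^{\mathbb A}$, and the extreme eigenvalues of $A$ are $\frac43$ and $-\frac23$. The lemma excludes $\mathbb A^3$ from $W$, since it has the eigenvalue $\frac23>\frac13$. This leaves rows 6 and 7.

### 4.3 Existence

We start from the following cubics and physical points [4,5].

- Row 1: $\sigma(v_0^2-|\vec v|^2)$, with $\sigma$ a singlet, at $\sigma=v_0=1$, $\vec v=0$.
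- Rows 2–5: $-\mathrm{tr}X^3$ at $X_0=\mathrm{diag}(1,\dots,1,-N)$.
- Rows 6–7: $\det X$ at $X=\mathbb 1$.

A further singlet $\tau$ can always be added through $-\tau^3$, at small $\tau>0$.

To add another module, it suffices to find quadratic forms $Q_v$ on it, linear and equivariant in the old variables $v$, with $Q_h$ positive definite. Then $\mathcal V(v)-Q_v(w)$ has block-diagonal Hessian at $(h,0)$, and this point is physical.

For $p$-forms and for $\mathbb H^{N,1}$, take $Q_X(w)=\mathrm{Re}\,\eta(w,Xw)$, with $X$ acting as a derivation. On $\Lambda^p\mathbb A^N$ the form $\eta$ is positive and $X_0=p$. On its complement $\eta$ is negative and $X_0=p-1-N<0$. So $Q_{X_0}>0$. For $(\mathbb A^3)^*$, take $w^\dagger Xw$.

For spinors, choose an inner product making rotations antisymmetric and the boosts $b_i$ symmetric. Unit boosts have eigenvalues $\pm\frac12$, so $\{b_i,b_j\}=\frac12\delta_{ij}$. The quadratic forms with matrices $\mathbb 1$ and $2b_i$ therefore span a vector representation, whose time component is positive definite.

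This settles row 1. In row 2, first move the physical point slightly along the time direction of a vector in $W$, and couple the spinors to that vector. ∎

### 4.4 Unified MESGTs

A MESGT with $n\ge1$ is **unified** if a simple symmetry algebra acts irreducibly on $V$.

**Corollary.** *The unified MESGTs are exactly the four magical theories and the Lorentzian Jordan algebra theories of [4].*

*Proof.* Suppose the algebra were compact, with Casimir $\sum_j X_j^2=-c<0$. Invariance of $C$ gives $B_h(h,X_jh)=0$ and

$$\sum_jB_h(X_jh,X_jh)=-\tfrac12\sum_jC(X_j^2h,h,h)=\tfrac c2\,\mathcal V(h)>0 .$$

This is impossible, since $B_h$ is negative on $h^\perp$. So the algebra is non-compact, and $V=U$ is in one of rows 2–7.

It remains to see that the cubic is unique up to scale. In rows 2–5, a generic complexified matrix is diagonalizable. An invariant cubic is thus determined by a symmetric cubic in the eigenvalues, whose sum is zero. It must be a multiple of $\mathrm{tr}X^3$. In rows 6–7, the group is transitive on positive matrices of determinant one, so the cubic is a multiple of $\det X$. ∎

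## 5. Non-compact gaugings and tensor multiplets

### 5.1 The allowed gauge algebras

We now prove part 1. Let $\mathfrak r$ be the radical of $\mathfrak k$. A Levi factor acts faithfully on $V$, so it has at most one non-compact simple ideal $\mathfrak s$.

The adjoint of $\mathfrak s$ must occur in $V$. In table 2, this leaves row 3, row 1 with $\mathfrak{so}(2,1)\cong\mathfrak{su}(1,1)$, and row 2.

**Row 2 cannot be gauged.** Here $U$ is self-dual, occurs once, and has no invariant antisymmetric form. So it cannot lie in the symplectic module $\mathcal T$. It is neither the adjoint nor a singlet, so it must occur in $[\mathfrak s,\mathfrak r]$.

Let $X\in[\mathfrak s,\mathfrak r]$ be a non-zero vector of weight 2 in this copy. Choose $f\in\mathfrak s_{-1}$ with $[X,f]\ne0$, and lift it to $y\in V_{-1}$. Then $0\ne Xy\in V_1$ and $X^2y=0$.

Apply invariance of $C$ under $X$ to the triples $(Xv_-,y,y)$ and $(v_-,y,Xy)$. This gives

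$$C(X^2v_-,y,y)=-2C(Xv_-,y,Xy)=2C(v_-,Xy,Xy).$$

The right side is non-zero by the lemma. Hence $X^2v_-$ is a non-zero multiple of $v_+$.

On the other hand, $[\mathfrak k,\mathfrak r]$ acts as zero on every finite-dimensional irreducible $\mathfrak k$-module [16]. In a composition series of $V$, take the first term containing $U$. Then $X$ maps this term into the preceding one. The preceding term thus contains $v_+$, and hence $U$, a contradiction.

So $\mathfrak s=\mathfrak{su}(N,1)$ with $N\geq1$, and $U$ is its adjoint.

**Splitting for $N\ge2$.** Let $W\subset V$ be the preimage of the ideal formed by $\mathfrak r$ and the compact Levi factors. It is a $\mathfrak k$-submodule. Identify $U$ with $\mathfrak s$ through $\pi$.

Suppose $\mathfrak r$ contains a non-trivial irreducible $\mathfrak s$-module $\mathfrak n$, necessarily a $p$-form. The centre of $SU(N,1)$ distinguishes the $\Lambda^j$ for $0\le j\le N$, and $\Lambda^p\otimes\mathrm{adj}$ contains $\Lambda^p$ once. It follows that, for $X\in\mathfrak n$, $u\in U$ and $w\in W$,

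$$X\cdot u=u\cdot\varphi(X),\qquad C(u,u,w)=\mathrm{tr}(u^2)\,\ell(w).$$

Here $\varphi:\mathfrak n\to W$ is $\mathfrak s$-equivariant and $\ell$ is $\mathfrak s$-invariant. The map $\varphi$ is injective because $\pi(X\cdot u)=[X,u]$.

Invariance of $C(H,H,w)$ under $X$ now reads

$$2C(H,H\cdot\varphi(X),w)+\mathrm{tr}(H^2)\,\ell(X\cdot w)=0 .\tag{5.1}$$

For $N\ge2$, $\mathfrak n$ has a non-zero vector of weight 0. For that vector, (5.1) gives $\ell(X\cdot W)=0$. The vectors with this property form a submodule, so the second term in (5.1) vanishes for all $X\in\mathfrak n$.

Now take $X$ of weight 1, put $y=\varphi(X)$, and let $F=v_-\in\mathfrak s_{-2}$. Setting $w=F\cdot y$ in (5.1) gives $C(H,y,F\cdot y)=0$. Invariance of $C(H,y,y)$ under $F$ then gives $C(F,y,y)=0$, contradicting the lemma. Hence $[\mathfrak s,\mathfrak r]=0$. ∎

The splitting can fail for $N=1$. The polynomials of degree at most two on a plane form a Lie algebra under the Poisson bracket. Its adjoint action preserves the determinant of the $3\times3$ coefficient matrix, so it can be gauged in the real magical theory.

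### 5.2 The allowed tensor multiplets

We turn to part 2. Write $\mathcal T=\mathcal T_0\oplus\mathcal T_1$, where $\mathcal T_0$ consists of the $\mathfrak s$-singlets and $\mathcal T_1$ of the other summands. The two parts are $\Omega$-orthogonal.

**Necessity.** The only copy of $U$ is used by the gauge fields, so table 2 gives condition (a).

For (b), choose a $K_c$-invariant complex structure $J$ on $\mathcal T_0$ compatible with $\Omega$. By (2.2), $B_h$ is $J$-invariant on $\mathcal T_0$. Applying (2.1) to the planes spanned by $w$ and $Jw$ shows that it is negative definite there.

Averaging over $K_c$ gives a central element $c\in\mathfrak k_c$ with $\Omega(w,c\cdot w)<0$ for all non-zero $w\in\mathcal T_0$. This proves (b). For compact $K$, this is the observation of [3] that tensors need an abelian factor.

**Sufficiency.** Choose an inner product $(\cdot,\cdot)$ on $\mathcal T$ making $\mathfrak k_0$ antisymmetric and $\mathfrak p$ symmetric. By (b), a generic central $c\in\mathfrak k_c$ is invertible on $\mathcal T_0$. By (a), $Z$ is invertible on $\mathcal T_1$, since its eigenvalues on $\Lambda^p$ are $ip$ and $-i(N+1-p)$.

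Define a complex structure and a symplectic form by

$$J|_{\mathcal T_0}=c\,(-c^2)^{-1/2},\qquad J|_{\mathcal T_1}=Z(-Z^2)^{-1/2},\qquad\Omega(w,w')=(w,Jw').$$

The operator $J$ commutes with $\mathfrak k_0$. It anticommutes with $\mathfrak p$, because $\mathfrak p$ exchanges the two eigenspaces of $Z$ in each $\Lambda^p$. Hence $\Omega$ is $K$-invariant.

On $V=\mathbb R\oplus\mathfrak s\oplus\mathfrak k_c\oplus\mathcal T$, with coordinates $(\sigma,X,x,w)$, set

$$\mathcal V=\mathcal V_0(\sigma,X)-\sigma|x|^2+3\,\Omega\big(w,(X+x)\cdot w\big),\tag{5.2}$$

where $|x|^2$ is an invariant norm and

$$\mathcal V_0=\begin{cases}\sigma^3,&K=K_c,\\ -\sigma\,\mathrm{tr}X^2,&N=1,\\ -\mathrm{tr}(X/i)^3-\sigma^3,&N\ge2.\end{cases}$$

This cubic satisfies all the gauging conditions of section 2.1.

Consider $h=(1,Z,\epsilon c,0)$, omitting $Z$ when $K=K_c$. At $\epsilon=0$ the cubic is positive, and its Hessian on the first three summands is Lorentzian. For small $\epsilon>0$ this remains true.

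The Hessian has no mixed terms with $\mathcal T$. On $\mathcal T$ it is a positive multiple of $\Omega(w,(Z+\epsilon c)\cdot w)$, which is negative definite for small $\epsilon>0$. So $h$ is physical.

It is also $K_0$-invariant, as section 3 required. This completes the proof of the main theorem. ∎

### 5.3 Summary and discussion: tensors

For $K=SU(N,1)$ with $N\ge2$, the spectator $\sigma$ can be dropped from (5.2). Every allowed $\mathcal T$ therefore couples directly to the unified YMESGT, in which the graviphoton is one of the gauge fields. The family with one $\Lambda^2$ was found in [4].

Table 3 gives the full answer for $N=5$. The $\mathbf{20}$ is a real representation of $SU(5,1)$ and need not be doubled.

| Irreducible block | Tensor multiplets | Content under $SU(5)\times U(1)$ |
|---|---|---|
| $\mathbf 6\oplus\bar{\mathbf 6}$ | 12 | $\mathbf 5_1\oplus\mathbf 1_{-5}$ and conjugates |
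| $\mathbf{15}\oplus\overline{\mathbf{15}}$ | 30 | $\mathbf{10}_2\oplus\mathbf 5_{-4}$ and conjugates |
| $\mathbf{20}$ | 20 | $\mathbf{10}_{-3}$ and conjugate |

*Table 3: Tensor couplings of $SU(5,1)$. Each block can appear any number of times.*

## 6. Conclusion

For products of semisimple and compact gauge groups, the bulk field content of a ground state is now decided by representation theory alone. The consequences for model building are as follows.

- Compact GUT groups admit arbitrary hypermultiplets. No completion to $SO(10)$ or $E_6$ is required.
- $SU(N,1)$ is the only non-compact simple factor that can be gauged. This excludes $SO(10,1)$, $SO(10,2)$, $E_{6(-14)}$ and $E_{7(-25)}$. It also excludes $SU(3,2)$, whose maximal compact subgroup is that of the Standard Model. Additional multiplets or solvable gauge factors do not change this.
- Charged hypermultiplets of $SU(5,1)$ always include two copies of the $\mathbf 5_6$, and the rest is arbitrary. Bulk generations in hypermultiplets are possible, but only on non-homogeneous manifolds.
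- The tensors of $SU(N,1)$ are exactly the sums of exterior powers of the fundamental representation.
- There are no unified MESGTs beyond those of [4,5].

## 7. Future directions

The manifolds of section 3.1 are neighbourhoods of a gauge orbit. We have not determined which spectra survive if completeness is required. Nor have we imposed orbifold parities, cancellation of boundary anomalies, or an origin in M-theory. Each of these can now be tested against the classification above.

## Appendix A. Representations of small height

The height of a complex irreducible module is its highest weight evaluated on the dominant form of $H$. That element equals 1 on the white nodes of the Satake diagram and 0 on the black nodes [17]. In terms of Dynkin labels $n_i$, in Bourbaki's numbering, this gives table 4. For $\mathfrak{so}(N,1)$, $\lambda_1$ is the first orthogonal coordinate of the highest weight.

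| $\mathfrak s$ ($N\ge2$) | Height | Non-trivial real irreducible modules of height $\le1$ |
|---|---|---|
| $\mathfrak{so}(N,1)$ | $\lambda_1$ | spinors (height $\frac12$), $p$-forms |
| $\mathfrak{su}(N,1)$ | $n_1+\dots+n_N$ | $p$-forms |
| $\mathfrak{sp}(N,1)$ | $n_1+2(n_2+\dots+n_{N+1})$ | $\mathbb H^{N,1}$ |
| $\mathfrak f_{4(-20)}$ | $2n_1+4n_2+3n_3+2n_4$ | none |
| $\mathfrak{sl}(3,\mathbb R)$ | $n_1+n_2$ | $\mathbb R^3$ and its dual |
| $\mathfrak{sl}(3,\mathbb C)$ | $n_1+n_2+n_1'+n_2'$ | $\mathbb C^3$ and its dual |
| $\mathfrak{sl}(3,\mathbb H)$ | $n_1+2(n_2+n_3+n_4)+n_5$ | $\mathbb H^3$ and its dual |
| $\mathfrak e_{6(-26)}$ | $2n_1+2n_2+3n_3+4n_4+3n_5+2n_6$ | none |

*Table 4: Heights of irreducible representations.*

The top weight space of $\Lambda^p\mathbb C^{N,1}$ is $\Lambda^{p-1}\mathbb C^{N-1}$. It is one-dimensional only for $p=1,N$, and these modules are of complex type. So the top weight space of the corresponding real module always has real dimension at least two. For $\mathbb H^{N,1}$ it has real dimension four.
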